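\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\z}{\mathbf z}
\newcommand{\w}{\mathbf w}
\newcommand{\dd}{\,\mathrm d}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Optimal interior regularity for the resolvent equation\\ of nonlinear diffusion in transparent media}
\author{Claude}
\date{Autonomous unpublished manuscript}

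\begin{document}
\maketitle

\begin{abstract}
For $m\ne0$ and bounded $f$, the solutions of
$$
u-f=\dive\left(u^m\frac{\nabla u}{|\nabla u|}\right)
$$
are known to have truncations of bounded variation without jump part. We prove that they are continuous and we find their optimal interior modulus of continuity in dimension $N\ge2$: it is $r\log(1/r)$ if $m\le1$ and $r^{1/m}$ if $m>1$. In every case $u^m$ is a Sobolev function whose gradient is locally exponentially integrable. These facts follow from a nonlinear Calder\'on--Zygmund theorem: if $a\ge0$ and $\dive(a\,Da/|Da|)\in L^p_{loc}$, then $a\in W^{1,p}_{loc}$. The corresponding estimate holds for all $1<p<\infty$, with a constant of the optimal order $p^2/(p-1)$, and fails at both endpoints.
\end{abstract}

\section{Introduction}

This paper concerns the regularity of nonnegative solutions to
\begin{equation}\label{pde}
u-f=\dive\left(u^m\frac{\nabla u}{|\nabla u|}\right)\quad\mbox{in }\Omega,
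\end{equation}
where $\Omega\subset\R^N$ is open, bounded and Lipschitz, $m\in\R\setminus\{0\}$, and $f\in L^\infty(\Omega)$. One obtains \eqref{pde} by an implicit time step for the diffusion equation in transparent media, studied in \cite{ACMM} for $m=1$ and in \cite{GMP2} for nonlinear mobilities.

Giacomelli, Moll and Petitta \cite{GMP} proved that the Dirichlet and the homogeneous Neumann problems for \eqref{pde} are uniquely solvable. They also found a regularizing effect which is absent when $m=0$: the jump set of a solution is $\mathcal H^{N-1}$-negligible. This leaves open whether solutions are continuous, and whether their derivative can have a Cantor part.

In later work on related equations, the regularity obtained is again bounded variation without jumps; see \cite{BOPS} for \eqref{pde} without absorption and \cite{MOP} for $1$-Laplace equations with singular gradient terms. The equation is also linked to the inverse mean curvature flow. Formally, the mobility $a=u^m$ solves
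\begin{equation}\label{model}
\dive\left(a\frac{Da}{|Da|}\right)=F
\end{equation}
with $F=\sign(m)(u-f)$, and $v=-\log a$ solves $-\dive(Dv/|Dv|)+|Dv|=F/a$. A $BV$ theory for the latter equation, with a given right-hand side, is developed in \cite{MS,LS}. For $F=0$ it is the level set equation of Huisken and Ilmanen \cite{HI}, who constructed locally Lipschitz solutions. The closest result to ours that we know of is due to Chen and Lien \cite{CL}: when $F=0$, every locally bounded $BV$ solution $v$ is locally Lipschitz. We shall see that this is no longer true for bounded $F$.

\smallskip
Our results are the following.

\smallskip
(I) \emph{Calder\'on--Zygmund estimates} (Theorem \ref{CZ}). Let $1<p<\infty$. Every nonnegative solution of \eqref{model} with $F\in L^p_{loc}$ belongs to $W^{1,p}_{loc}$, and
$$
\|\nabla a\|_{L^p(B_R)}\le C(N)\frac{p^2}{p-1}\left(\|F\|_{L^p(B_{2R})}+R^{-1}\|a\|_{L^p(B_{2R})}\right).
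$$
The solution may vanish or be unbounded, $F$ may change sign, and no boundary condition is involved.

\smallskip
(II) \emph{Continuity} (Theorem \ref{main}). For every solution of \eqref{pde}, in particular for all those constructed in \cite{GMP}, $|\nabla u^m|$ is locally exponentially integrable. Hence there is no Cantor part. The function $u$ is locally log-Lipschitz if $m\le1$, and locally H\"older continuous with exponent $1/m$ if $m>1$.

\smallskip
(III) \emph{Optimality} (Section \ref{S-ex}). For each $N\ge2$ and each $m\ne0$, the modulus of continuity in (II) is attained by a solution of the Dirichlet problem with bounded nonnegative data. The range of $p$ in (I) is sharp, and so is the order of the constant as $p\to1$ and as $p\to\infty$.

\smallskip
All our estimates are interior ones. We do not study continuity at $\partial\Omega$, where the Dirichlet datum is only assumed to be bounded.

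\smallskip
The case $p=2$ of (I) has a short formal explanation. For the flux $\z=a\nabla a/|\nabla a|$ one has $\tr((D\z)^2)=|\nabla a|^2+a^2|\mathrm{II}|^2$, where $\mathrm{II}$ is the second fundamental form of the level sets, while $(\dive\z)^2-\tr((D\z)^2)$ is a divergence. Identities of this kind are familiar from the second order theory of the $p$-Laplacian \cite{CM}.

The main point is to reach large $p$. For each $\lambda>0$ we replace $a$ by the solution $b_\lambda\le a$ of an obstacle problem which constrains the mean curvature of the level set $\{b_\lambda=t\}$ to be at most $\lambda/t$. Following a weighted total mean curvature along this family, we find that, up to localization errors,
$$
\int_{\{b_\lambda<a\}}(|\nabla a|-\lambda)^2\le\int_{\{b_\lambda<a\}}F^2 .
$$
An integration in $\lambda$, in the spirit of stopping time arguments for martingales \cite{BG}, then gives the $L^p$ bound. For small $p$ we use a nonlinear version of the obstacle decomposition which Ouyang, Spector and Stockdale \cite{OSS} introduced for the Riesz transform. Both arguments are carried out for a regularized operator. They are transferred to an arbitrary weak solution by a penalization which forces the regularized solutions to converge to it.

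\smallskip
Section \ref{S-pre} recalls the notion of solution and reduces \eqref{pde} to \eqref{model}. The regularized problems are solved in Section \ref{S-app} and estimated in Section \ref{S-est}. Statements (I), (II) and (III) are proved in Sections \ref{S-CZ}, \ref{S-main} and \ref{S-ex}. Section \ref{S-gen} treats other mobilities and unbounded sources.

\section{Preliminaries}\label{S-pre}

\subsection{Notation}
The letter $C$ stands for positive constants which depend only on $N$. Balls $B_R$, $B_{2R}$ appearing in the same statement are concentric, and $\chi_E$ is the characteristic function of $E$. We put $T_\alpha^\beta(s)=\max\{\alpha,\min\{s,\beta\}\}$, and $\phi$ denotes a primitive of $s^m$. For $BV$ functions and the coarea formula see \cite{AFP}. If $\z$ is a bounded vector field with integrable divergence and $v\in BV(\Omega)\cap L^\infty(\Omega)$, Anzellotti's pairing \cite{Anz} is given by
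$$
\langle(\z,Dv),\varphi\rangle=-\int_\Omega v\,\dive(\varphi\z)\dd x,\qquad\varphi\in C^1_c(\Omega).
$$

\subsection{Solutions of the resolvent equation}

We shall use only the interior part of the definitions in \cite{GMP}.

\begin{definition}\label{def-u}
Let $m\ne0$ and $f\in L^\infty(\Omega)$. Let $0\le u\in L^\infty(\Omega)$, with $1/u\in L^\infty(\Omega)$ if $m<0$. We call $u$ a solution of \eqref{pde} if $T_\alpha^\beta(u)\in BV(\Omega)$ for all $0<\alpha<\beta$ and there is a vector field $\z$ such that $|\z|\le u^m$, $\dive\z=u-f$ in $\mathcal D'(\Omega)$, and
\begin{equation}\label{pairing}
|D\phi(T_\alpha^\beta(u))|\le(\z,DT_\alpha^\beta(u))\quad\mbox{as measures, for a.e. }0<\alpha<\beta.
\end{equation}
\end{definition}

The Dirichlet condition with datum $g$ is relaxed as follows, $[\z,\nu]$ being the outer normal trace of $\z$. If $m>0$, one requires $u\ge g$ on $\partial\Omega$, and $[\z,\nu]=-u^m$ where $u>g$. If $m<0$, one requires $u\le g$ on $\partial\Omega$, and $[\z,\nu]=u^m$ where $u<g$. The Neumann condition is $[\z,\nu]=0$.

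\begin{theorem}[{\cite[Theorems 4.3, 5.6 and 7.2]{GMP}}]\label{known}
Let $f\in L^\infty(\Omega)$ and $g\in L^\infty(\partial\Omega)$ be nonnegative. When $m<0$, suppose that $\inf g>0$ for the Dirichlet problem and that $\inf f>0$ for the Neumann problem. Then each problem has exactly one solution, and its truncations have no jump part.
\end{theorem}

For $m<0$, the Dirichlet problem is formulated in \cite{GMP} without truncations; \eqref{pairing} then follows from the absence of jumps and the chain rule \cite[Lemma 2.3]{GMP}. The Neumann solution satisfies $u\ge\inf f$ by its construction. Thus all these solutions fall under Definition \ref{def-u}.

\subsection{The equation for the mobility}

It is convenient to formulate \eqref{model} one level set at a time.

\begin{definition}\label{def-a}
Let $F\in L^1_{loc}(\Omega)$. A function $0\le a\in L^1_{loc}(\Omega)$ is a solution of \eqref{model} if there is a vector field $\z$ with $|\z|\le a$ and $\dive\z=F$ in $\mathcal D'(\Omega)$ such that, for a.e. $t>0$, the set $\{a>t\}$ has locally finite perimeter and
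\begin{equation}\label{level}
t\int_\Omega\varphi\dd|D\chi_{\{a>t\}}|\le-\int_{\{a>t\}}\dive(\varphi\z)\dd x\qquad\mbox{for all }0\le\varphi\in C^1_c(\Omega).
\end{equation}
\end{definition}

\begin{remark}\label{invar}
If $a$ is a solution, then $a(x_0+Rx)$ is a solution with right-hand side $RF(x_0+Rx)$. Moreover, for each $c>0$, $\max\{a,c\}$ is a solution with the same $\z$ and the same $F$. Indeed, its level sets are those of $a$ for $t>c$, and both sides of \eqref{level} vanish for $t<c$. This observation removes the degeneracy at $a=0$.
\end{remark}

\begin{lemma}\label{reduce}
If $u$ is a solution of \eqref{pde}, then $a=u^m$ is a solution of \eqref{model} with $F=\sign(m)(u-f)$.
\end{lemma}

\begin{proof}
Test \eqref{pairing} with $0\le\varphi\in C_c^1(\Omega)$. The coarea formula and the identity $T_\alpha^\beta(u)=\alpha+\int_\alpha^\beta\chi_{\{u>\tau\}}\dd\tau$ give
$$
\int_\alpha^\beta\phi'(\tau)\int_\Omega\varphi\dd|D\chi_{\{u>\tau\}}|\dd\tau\le-\int_\alpha^\beta\int_{\{u>\tau\}}\dive(\varphi\z)\dd x\dd\tau .
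$$
By continuity this holds for all $0<\alpha<\beta$. We differentiate in $\beta$, with $\varphi$ in a countable dense family. It follows that, for a.e. $\tau>0$, the set $E=\{u>\tau\}$ satisfies
\begin{equation}\label{level-u}
\phi'(\tau)\int_\Omega\varphi\dd|D\chi_E|\le-\int_E\dive(\varphi\z)\dd x=\int_{\Omega\setminus E}\dive(\varphi\z)\dd x\qquad\mbox{for all }0\le\varphi\in C^1_c(\Omega).
\end{equation}
Approximating $\tau$ from above or from below and using lower semicontinuity, we obtain \eqref{level-u} for every $\tau>0$, both for $E=\{u>\tau\}$ and for $E=\{u\ge\tau\}$. Let $t=\phi'(\tau)=\tau^m$. If $m>0$, then $\{a>t\}=\{u>\tau\}$ and \eqref{level} holds with the field $\z$. If $m<0$, then $\{a>t\}=\Omega\setminus\{u\ge\tau\}$ and \eqref{level} holds with the field $-\z$.
\end{proof}

\begin{lemma}\label{cacc}
Let $a\ge c>0$ be a solution of \eqref{model}. For $q\in\R\setminus\{1\}$ and $0\le\eta\in C_c^1(\Omega)$,
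\begin{equation}\label{cacc1}
\int_c^\infty t^{q-1}\int_\Omega\eta\dd|D\chi_{\{a>t\}}|\dd t\le\frac1{|q-1|}\int_\Omega a^{q-1}\left(\eta|F|+a|\nabla\eta|\right)\dd x .
\end{equation}
If $F\in L^p_{loc}(\Omega)$ with $1<p<\infty$, then $a\in L^p_{loc}(\Omega)$.
\end{lemma}

By the coarea formula, the left-hand side of \eqref{cacc1} is $|q|^{-1}\int\eta\dd|Da^q|$ if $q\ne0$, and $\int\eta\dd|D\log a|$ if $q=0$.

\begin{proof}
Since $\int_\Omega\dive(\eta\z)=0$, the right-hand side of \eqref{level} with $\varphi=\eta$ is at most the integral of $\eta|F|+a|\nabla\eta|$ over either of the sets $\{a>t\}$ and $\{a\le t\}$. Choose the first if $q>1$ and the second if $q<1$, multiply by $t^{q-2}$, and integrate. This gives \eqref{cacc1}.

Let $\varkappa=(N+1)/N$. Whenever $a^q\in L^1_{loc}$ and $a^{q-1}F\in L^1_{loc}$ for some $q>0$, $q\neq 1$, we deduce that $a^q\in BV_{loc}\subset L^\varkappa_{loc}$. We apply this first with $q\in(1/\varkappa,1)$, and then with $q\varkappa,q\varkappa^2,\dots$ as long as the exponent does not exceed $p$. After finitely many steps, $a\in L^p_{loc}$.
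\end{proof}

\section{Approximating problems}\label{S-app}

In this section and in the next one, $\eps>0$ is fixed and we work on the torus $\T=\R^N/(6\mathbb Z)^N$. Unless otherwise indicated, integrals and the norms $\|\cdot\|_q$ are taken over $\T$ with respect to Lebesgue measure. Let $\X=\bigcap_{q<\infty}W^{2,q}(\T)\subset C^1(\T)$. The first and second derivatives of two functions in $\X$ agree a.e. on the set where the functions agree. For $b\in\X$ we define
$$
W[b]=\sqrt{\eps^2+|\nabla b|^2},\qquad\w[b]=\frac{\nabla b}{W[b]},\qquad H[b]=-\dive\w[b],\qquad Lb=\dive(b\,\w[b]),
$$
and we drop the argument when it is clear. The matrix $\Pi=I-\w\otimes\w$ is positive definite, and
\begin{equation}\label{id1}
\w\cdot\nabla b=W-\frac{\eps^2}W,\qquad\Pi\nabla b=\frac{\eps^2}W\w,\qquad D\w=\frac{\Pi D^2b}W,\qquad Lb=W-\frac{\eps^2}W-bH .
\end{equation}
As the product of a positive definite matrix and a symmetric one, $D\w$ has real eigenvalues. Therefore
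\begin{equation}\label{id2}
Q:=\tr\left((D\w)^2\right)\ge H^2/N .
\end{equation}
For smooth $b$ we also have
\begin{equation}\label{id3}
(D\w)\w=W^{-1}\Pi\nabla W,\qquad\dive((D\w)\w)=Q-\w\cdot\nabla H .
\end{equation}

\begin{lemma}[Comparison]\label{comp}
If $b_1,b_2\in\X$ and $H[b_1]<H[b_2]$ a.e. in $\{b_1>b_2\}$, then $b_1\le b_2$.
\end{lemma}

\begin{proof}
By the convexity of $\sqrt{\eps^2+|\cdot|^2}$,
$$
\int(H[b_1]-H[b_2])(b_1-b_2)_+=\int_{\{b_1>b_2\}}(\w[b_1]-\w[b_2])\cdot\nabla(b_1-b_2)\ge0 .
$$
Hence the open set $\{b_1>b_2\}$ is negligible, and so it is empty.
\end{proof}

The next lemma covers the three auxiliary problems that we shall need.

\begin{lemma}[Existence]\label{exist}
Let $\kappa\in\{0,1\}$, $\delta>0$, $a,\Theta\in C^\infty(\T)$ with $\Theta\ge0$, and $R\in C^\infty(\T\times(0,\infty))$ with $\partial_tR>0$. Put
$$
\mathcal R(x,t)=R(x,t)+\Theta(x)\tanh\frac{t-a(x)}\delta,
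$$
and suppose that $\mathcal R(\cdot,c_1)\le0\le\mathcal R(\cdot,c_2)$ for some constants $0<c_1\le c_2$. Then
\begin{equation}\label{aux}
\dive(b^\kappa\w[b])=\mathcal R(x,b)\quad\mbox{in }\T
\end{equation}
has a smooth solution with $c_1\le b\le c_2$. For $q<\infty$, its $W^{2,q}$ norm is bounded independently of $\delta$. The bound depends only on $N,q,\eps,c_1,c_2$, on upper bounds for the $C^1$ norms of $a,\Theta,R$, and on a positive lower bound for $\partial_tR$, with $R$ restricted to $\T\times[c_1,c_2]$.
\end{lemma}

\begin{proof}
We use the continuity method, with right-hand sides $\mathcal R_\tau=\tau\mathcal R+(1-\tau)(t-c_1)$, $\tau\in[0,1]$. For $\tau=0$, the constant $c_1$ is a solution. The linearization at a smooth positive solution is
$$
\psi\mapsto\dive\left(b^\kappa W^{-1}\Pi\nabla\psi+\kappa\psi\w\right)-\partial_t\mathcal R_\tau(x,b)\psi .
$$
This elliptic operator has index zero. The zero order coefficient of its adjoint is $-\partial_t\mathcal R_\tau<0$, so the adjoint is injective by the maximum principle. Thus the linearization is invertible, and the set of those $\tau$ for which a smooth positive solution exists is open.

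To see that it is closed we need a priori bounds. Evaluating the equation at the extremum points of $b$ gives $c_1\le b\le c_2$. In particular $|\mathcal R_\tau(x,b)|\le K$, where $K$ denotes constants with the stated dependence. Let $Y=\w\cdot\nabla b=W-\eps^2/W$, so that $-H=b^{-\kappa}(\mathcal R_\tau-\kappa Y)$. At a maximum point of $W$ we have $\nabla Y=0$, and \eqref{id3} gives $Q-\w\cdot\nabla H\le0$. Hence, at that point,
$$
0\ge-b^\kappa\,\w\cdot\nabla H=\w\cdot\nabla\big(\mathcal R_\tau(x,b)\big)+\kappa\frac Yb(Y-\mathcal R_\tau).
$$
Suppose that $Y\ge\|\nabla a\|_\infty+|\mathcal R_\tau|$ there. Then the last term is nonnegative. So is the only term containing the factor $1/\delta$, which is a nonnegative multiple of $\w\cdot\nabla(b-a)$. What remains is $0\ge\min\{1,\min\partial_tR\}\,Y-K$. In any case, $\|\nabla b\|_\infty\le K$.

The equation is now uniformly elliptic, and $|\dive\w[b]|\le K$. The $C^{1,\alpha}$ estimate for quasilinear equations in divergence form and the linear $W^{2,q}$ estimate \cite[Theorems 13.1 and 9.11]{GT} give the asserted bound. For fixed $\delta$, Schauder theory bounds all derivatives uniformly in $\tau$, and closedness follows.
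\end{proof}

\begin{remark}\label{limit}
Suppose that the sign condition holds for all small $\delta$, with the same $c_1,c_2$. Letting $\delta\to0$ along a subsequence, we obtain $b\in\X$ with the same bounds and
$$
\dive(b^\kappa\w[b])=R(x,b)+\Theta\,\theta\ \mbox{ a.e.},\qquad|\theta|\le1,\qquad\theta=\sign(b-a)\mbox{ in }\{b\ne a\}.
$$
\end{remark}

\section{A priori estimates}\label{S-est}

We localize by means of a weight of the form
\begin{equation}\label{weight}
\xi=\varrho^2,\qquad\varrho\in C^\infty(\T),\quad0<\varrho\le1,\quad|\nabla\varrho|\le\tfrac12,\quad|D^2\varrho|\le1 .
\end{equation}
Note that $|\nabla\xi|\le1$. This section is devoted to the following estimate, whose constant depends neither on $\eps$ nor on $\min\xi$.

\begin{proposition}\label{apriori}
Let $1<p<\infty$ and $a\in\X$. Suppose that $\min a\ge p\eps$ if $p\ge3$, and that $\min a\ge8\eps$ if $p<3$. Then
\begin{equation}\label{ap}
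\|\xi\nabla a\|_p\le C\frac{p^2}{p-1}\left(\|\xi La\|_p+\|a\|_p\right).
\end{equation}
\end{proposition}

Mollifications of $a$ converge in every $W^{2,q}$ and satisfy the same lower bound. We may therefore assume that $a$ is smooth.

\subsection{The case $p\ge3$}

Let $\zeta=\xi^{p/(p-1)}$. This is a power of $\varrho$ with exponent in $(2,3]$, so
\begin{equation}\label{zeta}
0<\zeta\le1,\qquad|\nabla\zeta|^2\le C\zeta,\qquad|D^2\zeta|\le C .
\end{equation}
We consider the functionals
$$
P(b)=\int W[b],\qquad M(b)=\int\zeta\,b\,W[b]\,H[b].
$$
They are multiples of the area and of a weighted total mean curvature of the graph of $b/\eps$. The first variation of $P$ is $H[b]$. That of $M$ is a weighted form of a classical formula (see \cite{Rei}), and it involves no derivatives of order higher than two.

\begin{lemma}[First variation]\label{var}
Let $b,\bar b\in\X$ satisfy $\eps\le b\le\bar b$. Put $\psi=\bar b-b$ and $b^t=b+t\psi$. Then, for all $\mu\in\R$,
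\begin{equation}\label{var1}
M(\bar b)-M(b)-\mu\big(P(\bar b)-P(b)\big)\le\int_0^1\!\!\int\psi\Big(H[b^t]\big(\zeta b^tH[b^t]-\mu\big)+Cb^t\Big)\dd x\dd t .
\end{equation}
\end{lemma}

\begin{proof}
Let first $b$ and $\psi$ be smooth, and set $\gamma=\zeta b$. The variations of $W$ and $H$ in the direction $\psi$ are $\w\cdot\nabla\psi$ and $-\dive(W^{-1}\Pi\nabla\psi)$. Integrating by parts and using \eqref{id3}, we see that the variation of $M$ is $\int M'[b]\psi$, where
$$
M'[b]=\zeta WH-\dive\big(\gamma H\w+\gamma(D\w)\w+\Pi\nabla\gamma\big).
$$
Since $\dive(H\w+(D\w)\w)=Q-H^2$ and $\dive\Pi=H\w-(D\w)\w$,
$$
M'[b]=\zeta WH+\gamma(H^2-Q)-2H\,\w\cdot\nabla\gamma-\Pi:D^2\gamma .
$$
By \eqref{id1},
$$
\w\cdot\nabla\gamma=\zeta\Big(W-\frac{\eps^2}W\Big)+b\,\w\cdot\nabla\zeta,\qquad
\Pi:D^2\gamma=-\zeta WH+2\frac{\eps^2}W\w\cdot\nabla\zeta+b\,\Pi:D^2\zeta .
$$
The terms containing $\zeta WH$ cancel, and we are left with
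\begin{equation}\label{Mprime}
M'[b]=\zeta b(H^2-Q)-2bH\,\w\cdot\nabla\zeta-b\,\Pi:D^2\zeta+2\frac{\eps^2}W\left(\zeta H-\w\cdot\nabla\zeta\right).
\end{equation}
With $M'$ given by \eqref{Mprime}, both sides of the identity $M(\bar b)-M(b)=\int_0^1\int M'[b^t]\psi$ are continuous in $W^{2,q}$ for $q>\max\{N,2\}$. So the identity extends to $\X$, as does $P(\bar b)-P(b)=\int_0^1\int H[b^t]\psi$. Finally, if $b\ge\eps$ then $\eps^2/W\le b$, and \eqref{id2}, \eqref{zeta} and Young's inequality give
$$
M'[b]\le\Big(1-\frac1N\Big)\zeta bH^2+Cb\sqrt\zeta\,|H|+Cb\le\zeta bH^2+Cb .
$$
We apply this to $b^t$ and recall that $\psi\ge0$.
\end{proof}

\begin{lemma}[Obstacle problems]\label{obst}
For every $\mu>0$ there is $b_\mu\in\X$ such that $\min a\le b_\mu\le a$ and
\begin{equation}\label{obst1}
\zeta b_\mu H[b_\mu]\le\mu\ \mbox{ a.e. in }\T,\qquad\zeta b_\mu H[b_\mu]=\mu\ \mbox{ a.e. in }U_\mu:=\{b_\mu<a\}.
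\end{equation}
The map $\mu\mapsto b_\mu$ is nondecreasing, locally Lipschitz from $(0,\infty)$ to $L^\infty$, and continuous from $(0,\infty)$ to $W^{2,q}$ for all $q<\infty$. There is $\bar\mu$ such that $b_\mu=a$ for $\mu\ge\bar\mu$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the constant $\mu/(\min\zeta\,\min a)+\|H[a]\|_\infty$. Remark \ref{limit} applies with $\kappa=0$, $R=\Theta-\mu/(\zeta t)$, $c_1=\frac12\min a$ and $c_2=\max a$. It provides $b_\mu$, bounded in each $W^{2,q}$ locally uniformly in $\mu>0$, such that
$$
H[b_\mu]=\frac\mu{\zeta b_\mu}-\Theta(1+\theta).
$$
This implies \eqref{obst1}. We now use Lemma \ref{comp} four times.
\begin{itemize}
\item In $\{b_\mu>a\}$ we have $H[b_\mu]\le-\Theta<H[a]$. Hence $b_\mu\le a$.
\item In $\{b_\mu<\min a\}\subset U_\mu$ we have $H[b_\mu]>0$. Hence $b_\mu\ge\min a$.
\item If $\mu\ge\bar\mu:=1+\|\zeta aH[a]\|_\infty$, then $H[a]<H[b_\mu]$ in $U_\mu$. Hence $b_\mu=a$.
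\item Given $\mu,\mu'>0$, let $\tau=(\mu'/\mu-1)_+\max a$. The set $\{b_{\mu'}>b_\mu+\tau\}$ is contained in $U_\mu$, and on it $H[b_{\mu'}]\le\mu'/(\zeta b_{\mu'})<\mu/(\zeta b_\mu)=H[b_\mu+\tau]$. Hence $b_{\mu'}\le b_\mu+\tau$.
\end{itemize}
The last inequality gives both the monotonicity and the Lipschitz dependence.

Let $\mu_n\to\mu>0$ monotonically. By the $W^{2,q}$ bounds, $b_{\mu_n}\to b_\mu$ in $C^1$. The sets $U_{\mu_n}$ are nested, so
$$
H[b_{\mu_n}]=\frac{\mu_n}{\zeta b_{\mu_n}}\chi_{U_{\mu_n}}+H[a]\chi_{\T\setminus U_{\mu_n}}
$$
converges boundedly a.e. The limit must be the distributional one, $H[b_\mu]$. Writing $A[b]=W^{-1}\Pi$, we get
$$
A[b_\mu]:D^2(b_{\mu_n}-b_\mu)=H[b_\mu]-H[b_{\mu_n}]+\big(A[b_\mu]-A[b_{\mu_n}]\big):D^2b_{\mu_n}\to0\quad\mbox{in }L^q .
$$
The linear $W^{2,q}$ estimate shows that $b_{\mu_n}\to b_\mu$ in $W^{2,q}$.
\end{proof}

We introduce the notation
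$$
V=\zeta W[a],\qquad G=\zeta aH[a],\qquad\dd\sigma=\frac{\dd x}\zeta,\qquad s(x)=\sup\big(\{0\}\cup\{\mu>0:\ x\in U_\mu\}\big).
$$
By Lemma \ref{obst}, $0\le s\le\bar\mu$ and $\{s>\mu\}=U_\mu$. By \eqref{obst1}, $G\le\mu$ a.e. in $\{s\le\mu\}=\{b_\mu=a\}$. Using rational values of $\mu$, we conclude that
\begin{equation}\label{Gs}
G\le s\quad\mbox{a.e.}
\end{equation}
Thus $s$ plays the role of a maximal function of $G$.

\begin{lemma}[Estimate on the non-contact sets]\label{key}
For every $\lambda>0$,
\begin{equation}\label{key1}
\int_{\{s>\lambda\}}(V-\lambda)^2\dd\sigma\le\int_{\{s>\lambda\}}\left((V-G)^2+C\zeta a^2+2\eps\zeta s\right)\dd\sigma .
\end{equation}
\end{lemma}

\begin{proof}
We may suppose that $\lambda<\bar\mu$. Let $j(\mu)=P(a)-P(b_\mu)$. This function is continuous and vanishes for $\mu\ge\bar\mu$. Since $P$ is convex, $j(\mu)\ge\int H[b_\mu](a-b_\mu)\ge0$.

Take a partition $\lambda=\mu_0<\dots<\mu_n=\bar\mu$. We apply \eqref{var1} with $b=b_{\mu_i}$, $\bar b=b_{\mu_{i+1}}$, $\mu=\mu_i$, and sum over $i$. The function $\psi_i=b_{\mu_{i+1}}-b_{\mu_i}$ vanishes outside $U_{\mu_i}$, whereas $H[b^t](\zeta b^tH[b^t]-\mu_i)$ vanishes a.e. in $U_{\mu_i}$ when $t=0$. Since $\mu\mapsto b_\mu$ is uniformly continuous from $[\lambda,\bar\mu]$ to $W^{2,q}$, the $L^1(U_{\mu_i})$ norm of the latter expression tends to zero with the mesh of the partition, uniformly in $i$ and $t$. Moreover $\sum_i\|\psi_i\|_\infty$ stays bounded, and $\sum_i\psi_i=a-b_\lambda\le a\chi_{U_\lambda}$. Therefore
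$$
M(a)-M(b_\lambda)\le\sum_i\mu_i\big(j(\mu_i)-j(\mu_{i+1})\big)+C\int_{U_\lambda}a^2\dd x+o(1).
$$
Summing by parts and letting the mesh tend to zero, we obtain
$$
M(a)-M(b_\lambda)\le\lambda j(\lambda)+\int_\lambda^\infty j(\mu)\dd\mu+C\int_{U_\lambda}a^2\dd x .
$$
On the other hand, by \eqref{obst1},
$$
M(a)-M(b_\lambda)=\int_{U_\lambda}\big(W[a]\,G-\lambda W[b_\lambda]\big)\dd x=\int_{U_\lambda}V(G-\lambda)\dd\sigma+\lambda j(\lambda).
$$
Hence
\begin{equation}\label{key2}
\int_{U_\lambda}V(G-\lambda)\dd\sigma\le\int_\lambda^\infty j(\mu)\dd\mu+C\int_{U_\lambda}a^2\dd x .
\end{equation}

Next, let
$$
k(\mu)=\int_{U_\mu}(G-\mu)\dd\sigma=\int\big(aH[a]-b_\mu H[b_\mu]\big)\dd x .
$$
For any $b\in\X$, an integration by parts gives $\int bH[b]=P(b)-\int\eps^2/W[b]$. As $0<\eps^2/W\le\eps$, and $W[b_\mu]=W[a]$ a.e. outside $U_\mu$, we have $|k(\mu)-j(\mu)|\le\eps|U_\mu|$. In particular $-\lambda k(\lambda)\le\eps\lambda|U_\lambda|$. We add this inequality to \eqref{key2} and use $\lambda|U_\lambda|+\int_\lambda^\infty|U_\mu|\dd\mu=\int_{U_\lambda}s\dd x$. The result is
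$$
\int_{U_\lambda}(V-\lambda)(G-\lambda)\dd\sigma\le\int_\lambda^\infty k(\mu)\dd\mu+\int_{U_\lambda}(Ca^2+\eps s)\dd x .
$$
By Fubini's theorem,
$$
2\int_\lambda^\infty k(\mu)\dd\mu=\int_{U_\lambda}\left((G-\lambda)^2-(G-s)^2\right)\dd\sigma\le\int_{U_\lambda}(G-\lambda)^2\dd\sigma .
$$
Since $2(V-\lambda)(G-\lambda)-(G-\lambda)^2=(V-\lambda)^2-(V-G)^2$, \eqref{key1} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori} for $p\ge3$]
Let $h=\zeta|La|+\sqrt\zeta\,a$. By \eqref{id1}, $V-G=\zeta(La+\eps^2/W[a])$. As $a\ge p\eps$, we have $|V-G|\le h$, $\zeta a^2\le h^2$ and $\eps\zeta\le h/p$. We multiply \eqref{key1} by $(p-2)\lambda^{p-3}$ and integrate over $\lambda>0$. On the left we use
$$
(p-2)\int_0^s\lambda^{p-3}(V-\lambda)^2\dd\lambda=s^{p-2}\Big(V-\frac{p-2}{p-1}s\Big)^2+\frac{p-2}{p(p-1)^2}\,s^p\ge\frac{s^p}{3p^2}.
$$
This yields
$$
\int s^p\dd\sigma\le\int s^{p-2}\left(Cp^2h^2+6phs\right)\dd\sigma\le\frac12\int s^p\dd\sigma+Cp^2\int s^{p-2}h^2\dd\sigma .
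$$
All these integrals are finite, so H\"older's inequality gives $\|s\|_{L^p(\sigma)}\le Cp\|h\|_{L^p(\sigma)}$. By \eqref{Gs}, $0\le V\le s+h$. Recalling that $\zeta^{p-1}=\xi^p$ and $\zeta^{p/2-1}\le1$, we conclude that
$$
\|\xi\nabla a\|_p\le\|V\|_{L^p(\sigma)}\le Cp\|h\|_{L^p(\sigma)}\le Cp\left(\|\xi La\|_p+\|a\|_p\right).
$$
\end{proof}

\subsection{The case $1<p<3$}

For positive $b\in\X$ let $\A b=2b-\xi Lb$. For $1<q<\infty$,
$$
\int b^{q-1}\A b=\int b^q(2+\w\cdot\nabla\xi)+(q-1)\int\xi b^{q-1}\,\w\cdot\nabla b\ge\int b^q .
$$
Therefore
\begin{equation}\label{accr}
\|b\|_q\le\|\A b\|_q\qquad\mbox{and}\qquad\|\xi Lb\|_q\le3\|\A b\|_q .
\end{equation}
Following the idea of \cite{OSS}, we modify $a$ on a small set so that $\A a$ becomes bounded.

\begin{proof}[Proof of Proposition \ref{apriori} for $1<p<3$]
Let $\Psi=|\A a|+2a$ and $\lambda>\min a$. Remark \ref{limit} applies with $\kappa=1$, $R=2t/\xi$, $\Theta=\lambda/\xi$, $c_1=\frac12\min a$ and $c_2=\max a$. We obtain $b\in\X$ such that $b\ge4\eps$ and $\A b=-\lambda\theta$. Let $E=\{b\ne a\}$. Outside $E$ we have $\A b=\A a$, and hence $|\A b|\le\min\{\Psi,\lambda\}$, almost everywhere. By the case $p=4$ and \eqref{accr},
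\begin{equation}\label{good}
\int(\xi|\nabla b|)^4\le C\int|\A b|^4\le C\lambda^4|E|+C\int\min\{\Psi,\lambda\}^4 .
\end{equation}

To estimate $|E|$, let $Z=b\,\w[b]-a\,\w[a]$ and $S_\delta(t)=\tanh(t/\delta)$. We have
$$
Z\cdot\nabla(b-a)=\big(b\,(\w[b]-\w[a])+(b-a)\w[a]\big)\cdot\nabla(b-a)\ge-|b-a|\,|\nabla(b-a)|,
$$
so an integration by parts gives
$$
\int\xi S_\delta(b-a)\dive Z\le\int_E|Z|+\int|b-a|\,S_\delta'(b-a)\,|\nabla(b-a)| .
$$
The last integral tends to zero with $\delta$, by dominated convergence. Moreover $|Z|\le2a+|b-a|$ and $\xi\dive Z=\lambda\theta+2(b-a)+\A a$. In the limit we get $\lambda|E|\le\int_E\Psi$, which implies
\begin{equation}\label{bad}
|E|\le\frac2\lambda\int_{\{\Psi>\lambda/2\}}\Psi .
\end{equation}

Since $\nabla a=\nabla b$ a.e. outside $E$, \eqref{good} and \eqref{bad} show that
$$
|\{\xi|\nabla a|>\lambda\}|\le\frac C\lambda\int_{\{\Psi>\lambda/2\}}\Psi+\frac C{\lambda^4}\int\min\{\Psi,\lambda\}^4\qquad\mbox{for }\lambda>\min a .
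$$
For smaller $\lambda$ we use the trivial bound $|\T|$. Integrating against $p\lambda^{p-1}\dd\lambda$, we obtain
$$
\int(\xi|\nabla a|)^p\le\int a^p+\frac C{p-1}\int\Psi^p .
$$
As $\Psi\le\xi|La|+4a$, this proves \eqref{ap}.
\end{proof}

\section{Regularity of the mobility}\label{S-CZ}

We can now state the Calder\'on--Zygmund theorem.

\begin{theorem}\label{CZ}
Let $1<p<\infty$ and $F\in L^p_{loc}(\Omega)$, and let $a$ be a solution of \eqref{model} in the sense of Definition \ref{def-a}. Then $a\in W^{1,p}_{loc}(\Omega)$ and, for every ball $B_{2R}\subset\Omega$,
\begin{equation}\label{CZ1}
\|\nabla a\|_{L^p(B_R)}\le C\frac{p^2}{p-1}\left(\|F\|_{L^p(B_{2R})}+R^{-1}\|a\|_{L^p(B_{2R})}\right),
\end{equation}
where $C$ depends only on $N$.
\end{theorem}

\subsection{Passage to the limit}

By Remark \ref{invar} and Lemma \ref{cacc}, $a\in L^p_{loc}(\Omega)$. It is thus enough to prove \eqref{CZ1} when its right-hand side is finite. By Remark \ref{invar} we may take $B_{2R}=B_2(0)$. We may also assume that $a\ge c>0$, since the estimate for $\max\{a,c\}$ passes to the limit as $c\to0$.

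We regard $B_2$ as a subset of $\T$, set $a=c$ and $F=0$ in $\T\setminus B_2$, and let
$$
\Psi=|F|+2a\in L^p(\T).
$$
Fix $\varrho_0\in C_c^\infty(B_2)$, depending only on $N$, which is positive on $\overline B_1$ and satisfies $0\le\varrho_0\le\frac12$, $|\nabla\varrho_0|\le\frac12$ and $|D^2\varrho_0|\le1$. For $0<\eps<\frac12$ let
$$
O=\{\varrho_0>0\},\qquad\eta=\varrho_0^2,\qquad\xi_\eps=(\varrho_0+\eps)^2 .
$$
Then $\xi_\eps$ is of the form \eqref{weight}, $\eta\le\xi_\eps\le1$, and $|\nabla\eta|\le\chi_O$. Let $a_\eps$ and $\Psi_\eps$ be the mollifications of $a$ and $\Psi$ at scale $\eps$, with the same nonnegative kernel. Lemma \ref{exist}, with $c_1=c$ and $c_2=\max a_\eps$, gives a smooth solution $b_\eps\ge c$ of
\begin{equation}\label{pen}
\xi_\eps Lb_\eps=2(b_\eps-a_\eps)+\Psi_\eps\tanh\frac{b_\eps-a_\eps}\eps\quad\mbox{in }\T,
\end{equation}
where $L$ is defined with the same $\eps$. We have $|2b_\eps-\xi_\eps Lb_\eps|\le2a_\eps+\Psi_\eps\le2\Psi_\eps$. For small $\eps$, \eqref{accr} and Proposition \ref{apriori} therefore give
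\begin{equation}\label{unif}
\|b_\eps\|_p+\|\xi_\eps Lb_\eps\|_p\le8\|\Psi\|_p,\qquad\|\xi_\eps\nabla b_\eps\|_p\le C\frac{p^2}{p-1}\|\Psi\|_p .
\end{equation}
The size of $\Psi$ is chosen so that the penalization in \eqref{pen} dominates both $F$ and the flux through the cut-off.

\begin{lemma}\label{conv}
$b_\eps\to a$ in $L^1(O)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. Since $1/t$ is not integrable at $0$, there is a smooth, odd, nondecreasing function $S$ such that
$$
S(t)=1\ \mbox{ for }t\ge\delta,\qquad|t|S'(t)\le\delta\ \mbox{ for all }t .
$$
Below, $K$ denotes constants independent of $\eps$ and $\delta$, and $o(1)$ refers to $\eps\to0$ with $\delta$ fixed. We write $b=b_\eps$ and $Z=\z-b\,\w[b]$, so that $\dive Z=F-Lb$ in $B_2$.

The field $b\,\w[b]$ is smooth and has length at most $b$. Hence \eqref{level} and the Gauss--Green formula give, for a.e. $t>c$ and all $0\le\varphi\in C^1_c(B_2)$,
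$$
\int_{\{a>t\}}(\varphi\dive Z+Z\cdot\nabla\varphi)\dd x\le\int\varphi\,(b-t)\dd|D\chi_{\{a>t\}}| .
$$
We choose $\varphi=\eta S'(t-b)$. Using \eqref{level} once more, the right-hand side is at most
$$
\delta\int\eta\dd|D\chi_{\{a>t\}}|\le\frac\delta t\int_{\{a>t\}}\Psi\dd x .
$$
The integral of this bound over $t>c$ is $\delta\int\Psi\log(a/c)\le K\delta$. On the left we use Fubini's theorem and the identities
$$
\int_c^aS'(t-b)\dd t=S(a-b)-S(c-b),\qquad\int_c^aS''(t-b)\dd t=S'(a-b)-S'(c-b).
$$
The terms coming from the endpoint $c$ add up to $-\int\dive(\eta S(c-b)Z)=0$. Thus
$$
\int\eta S(a-b)(F-Lb)+\int S(a-b)\,Z\cdot\nabla\eta-\int\eta S'(a-b)\,Z\cdot\nabla b\le K\delta .
$$
Since $|\z|\le a$ and $\w[b]\cdot\nabla b\ge|\nabla b|-\eps$, we have $Z\cdot\nabla b\le(a-b)|\nabla b|+\eps b$. By \eqref{unif},
$$
\int\eta S'(a-b)\,Z\cdot\nabla b\le\delta\int\eta|\nabla b|+\eps\|S'\|_\infty\int b\le K\delta+o(1).
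$$
As $|F|+|Z|\le\Psi+|b-a|$, we arrive at
\begin{equation}\label{kato1}
\int\eta S(b-a)Lb\le\int_O|S(b-a)|\left(\Psi+|b-a|\right)+K\delta+o(1).
\end{equation}

We now compute the left-hand side by means of \eqref{pen}. The function $\xi_\eps Lb$ is bounded in $L^p$. Both $1-\eta/\xi_\eps$ and
$$
|S(b-a)-S(b-a_\eps)|\le\min\{2,\|S'\|_\infty|a-a_\eps|\}
$$
tend to zero in $L^{p/(p-1)}(O)$. Moreover $S(t)\tanh(t/\eps)\to|S(t)|$ uniformly in $\R$, while $a_\eps\to a$ and $\Psi_\eps\to\Psi$ in $L^p$. Consequently
$$
\int\eta S(b-a)Lb=\int_OS(b-a_\eps)\,\xi_\eps Lb+o(1)=\int_O|S(b-a)|\left(\Psi+2|b-a|\right)+o(1).
$$
Comparing with \eqref{kato1}, we get $\int_O|S(b-a)|\,|b-a|\le K\delta+o(1)$. Since $|S(t)|=1$ for $|t|\ge\delta$, it follows that $\limsup_{\eps\to0}\int_O|b_\eps-a|\le K\delta$, and $\delta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CZ}]
In $B_1$ we have $\xi_\eps\ge1/C$. By \eqref{unif}, Lemma \ref{conv} and weak compactness in $L^p$, $a\in W^{1,p}(B_1)$ and $\|\nabla a\|_{L^p(B_1)}\le C\frac{p^2}{p-1}\|\Psi\|_p$. Since $a\ge c$ in $B_2$, we have $\|\Psi\|_p\le\|F\|_{L^p(B_2)}+C\|a\|_{L^p(B_2)}$, and \eqref{CZ1} follows.
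\end{proof}

\subsection{Bounded right-hand sides}

The linear growth in $p$ of the constant in \eqref{CZ1} determines what happens at $p=\infty$.

\begin{corollary}\label{endpoint}
Let $a$ be a solution of \eqref{model} in $B_{2R}$, and let $\Lambda>0$ satisfy
$$
\|F\|_{L^\infty(B_{2R})}+R^{-1}\|a\|_{L^\infty(B_{2R})}\le\Lambda<\infty .
$$
Then $a$ has a continuous representative, and
\begin{equation}\label{exp}
\int_{B_R}\exp\left(\frac{|\nabla a|}{C\Lambda}\right)\dd x\le2|B_R|,
\end{equation}
\begin{equation}\label{loglip}
|a(x)-a(y)|\le C\Lambda\,|x-y|\log\frac{6R}{|x-y|}\qquad\mbox{for all distinct }x,y\in B_R .
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{CZ1}, $\|\nabla a\|_{L^p(B_R)}\le Cp\Lambda|B_R|^{1/p}$ for $p\ge2$, and then for $p\ge1$ by H\"older's inequality. Summing the exponential series, with $n^n\le e^nn!$, gives \eqref{exp}. Let $r=|x-y|$. For $p\ge2N$ the constant in Morrey's inequality on a ball depends only on $N$, so
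$$
|a(x)-a(y)|\le Cr^{1-N/p}\|\nabla a\|_{L^p(B_R)}\le Cp\Lambda r\,(R/r)^{N/p}.
$$
The choice $p=2N\log(6R/r)$ gives \eqref{loglip}.
\end{proof}

Near the zeros of $a$ the logarithm can be removed. This is a consequence of a Harnack inequality, which we prove by Moser's method \cite{Mos}.

\begin{lemma}\label{harnack}
If $a$ is a solution of \eqref{model} in $B_{4r}$ and $F\in L^\infty(B_{4r})$, then
$$
\sup_{B_r}a\le C\Big(\inf_{B_r}a+r\|F\|_{L^\infty(B_{4r})}\Big).
$$
\end{lemma}

\begin{proof}
By Theorem \ref{CZ}, $a$ is continuous. We scale to $r=1$ and replace $a$ by $\max\{a,c\}$, where $c>\|F\|_{L^\infty(B_4)}$ is arbitrary. Then $|F|\le a$, and we have to show that $\sup_{B_1}a\le C\inf_{B_1}a$.

For $q<0$ and for $q\ge2$, \eqref{cacc1} gives $\int\eta|\nabla a^q|\le2\int a^q(\eta+|\nabla\eta|)$. By Sobolev's inequality, with $\varkappa=(N+1)/N$,
$$
\|a^q\|_{L^\varkappa(B_{r_1})}\le\frac C{r_2-r_1}\|a^q\|_{L^1(B_{r_2})},\qquad1\le r_1<r_2\le2 .
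$$
Iterating over the exponents $q\varkappa^n$, we get $\sup_{B_{r_1}}a^q\le C(r_2-r_1)^{-N-1}\int_{B_{r_2}}a^q$. For $0<q<2$, we insert $a^2\le a^q\sup_{B_{r_2}}a^{2-q}$ in the estimate with exponent $2$ and absorb the supremum by Young's inequality and iteration over the radii. Thus
\begin{equation}\label{moser}
\sup_{B_1}a^q\le C(N,q)\int_{B_2}a^q\qquad\mbox{for all }q\ne0 .
\end{equation}
For $q=0$, \eqref{cacc1} gives $\int_{B_\rho(y)}|\nabla\log a|\le C\rho^{N-1}$ whenever $B_{2\rho}(y)\subset B_4$. By the John--Nirenberg inequality in the form of \cite[Theorem 7.21]{GT}, there is $q_0=q_0(N)>0$ such that $\int_{B_2}a^{q_0}\int_{B_2}a^{-q_0}\le C$. We conclude by multiplying the inequalities \eqref{moser} for $q=q_0$ and $q=-q_0$.
\end{proof}

\section{The singular and the degenerate case}\label{S-main}

We return to \eqref{pde}. The following is our main result on that equation. It applies to the unique solutions of the Dirichlet and Neumann problems under exactly the assumptions of Theorem \ref{known}.

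\begin{theorem}\label{main}
Let $m\ne0$ and $f\in L^\infty(\Omega)$, and let $u$ be a solution of \eqref{pde} in the sense of Definition \ref{def-u}. Then $u$ has a representative which is continuous in $\Omega$, and $u^m\in W^{1,p}_{loc}(\Omega)$ for all $p<\infty$. More precisely, let $B_{2R}\subset\Omega$ and let $\Lambda>0$ satisfy $\|u-f\|_{L^\infty(B_{2R})}+R^{-1}\|u^m\|_{L^\infty(B_{2R})}\le\Lambda$.
\begin{itemize}
\item[(i)] The function $a=u^m$ satisfies \eqref{CZ1} with $F=u-f$, as well as \eqref{exp} and \eqref{loglip}.
\item[(ii)] If $m<0$ or $0<m\le1$, then $u\in W^{1,p}_{loc}(\Omega)$ for all $p<\infty$. Moreover \eqref{exp} and \eqref{loglip} hold for $u$ in place of $a$, with a constant depending on $N$, $m$ and $\|u^{1-m}\|_{L^\infty(\Omega)}$.
\item[(iii)] If $m>1$, then
$$
|u(x)-u(y)|\le C(N,m)\,(\Lambda|x-y|)^{1/m}\qquad\mbox{for all }x,y\in B_R .
$$
For each $\alpha>0$, the conclusions of (ii) hold for $\max\{u,\alpha\}$, with a constant depending on $N$, $m$ and $\alpha$.
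\end{itemize}
In particular, $T_\alpha^\beta(u)\in W^{1,1}(\Omega)$ for all $0<\alpha<\beta$, and $u\in W^{1,1}(\Omega)$ if $m<0$.
\end{theorem}

\begin{proof}
Part (i) and the continuity of $u$ follow from Lemma \ref{reduce}, Theorem \ref{CZ} and Corollary \ref{endpoint}. The derivative of $t\mapsto t^{1/m}$ at $t=u^m$ is $u^{1-m}/m$. It is bounded on the range of $a$ if $m\le1$, and on $[\alpha^m,\infty)$ if $m>1$. This gives (ii) and the second part of (iii). The final assertion holds because $BV(\Omega)\cap W^{1,1}_{loc}(\Omega)=W^{1,1}(\Omega)$.

It remains to prove the H\"older estimate for $m>1$. Let $x,y\in B_R$ with $a(x)>a(y)$, and put $r=|x-y|$ and $\rho=a(x)/(4\Lambda)$. Then $0<\rho\le R/4$, so $B_{4\rho}(x)\subset B_{2R}$. If $r\ge\rho/2$, we simply have
$$
u(x)-u(y)\le a(x)^{1/m}\le(8\Lambda r)^{1/m}.
$$
If $r<\rho/2$, Lemma \ref{harnack} gives $\sup_{B_\rho(x)}a\le C\Lambda\rho$. Applying \eqref{loglip} in the ball $B_{\rho/2}(x)$, we get $a(x)-a(y)\le C\Lambda r\log(3\rho/r)$. Since $1-t^{1/m}\le1-t$ in $[0,1]$,
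$$
u(x)-u(y)\le a(x)^{\frac1m-1}\big(a(x)-a(y)\big)\le C(\Lambda r)^{\frac1m}\Big(\frac r\rho\Big)^{1-\frac1m}\log\frac{3\rho}r\le C(N,m)(\Lambda r)^{\frac1m}.
$$
\end{proof}

\begin{remark}
For $N=1$ more is true. By \eqref{pairing} and Theorem \ref{main}, $|\z|=u^m$ a.e. in $\{(u^m)'\ne0\}$. Since $\z$ is Lipschitz in this case, $|(u^m)'|=|\z'|=|u-f|$ a.e. in that set. Thus $u^m$ is Lipschitz.
\end{remark}

\section{Optimality}\label{S-ex}

Throughout this section $N\ge2$ and $0\in\Omega$. We use the following fact: if $\z$ and $\dive\z$ are bounded and $T=T_\alpha^\beta(u)\in W^{1,1}(\Omega)$, then $(\z,DT)=\z\cdot\nabla T$. So \eqref{pairing} holds as soon as $\z\cdot\nabla T=u^m|\nabla T|$ a.e.

The first example shows that the logarithm in \eqref{loglip} is needed, even if $u$ and $f$ are uniformly close to $1$.

\begin{example}\label{ex1}
For every $m\ne0$ there are bounded data $f,g\ge\frac12$ such that the solution of the Dirichlet problem satisfies $u\ge\frac12$ and
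\begin{equation}\label{ex1a}
\lim_{r\to0^+}\frac{|u(re_2)-u(0)|}{r\log(1/r)}>0 .
\end{equation}

For $(x,t)\in\R\times(-1,1)$, $(x,t)\ne(0,0)$, let $\ell=\ell(x,t)$ be the unique positive solution of
$$
t^2+\ell^4x^4=e^{-2\ell}.
$$
The function $\ell$ is smooth and tends to $+\infty$ at the origin. Put $E=e^{-\ell}$, so that $|t|\le E$ and $\ell^2x^2\le E$, and put $D=4\ell^3x^4+2E^2\ge2E^2$. Implicit differentiation gives
$$
D\ell_t=-2t,\qquad D\ell_x=-4\ell^4x^3,\qquad D\ell_{xx}=-12\ell^4x^2-32\ell^3x^3\ell_x-(12\ell^2x^4-4E^2)\ell_x^2 .
$$
Hence, near the origin, $\ell_t=O(E^{-1})$, $\ell_x=O(\ell E^{-1/2})$ and $\ell_{xx}=O(\ell^2E^{-1})$. Define
$$
\Phi(x,t)=\frac t\ell-\frac{\ell x^2}2=O(E/\ell),\qquad\Phi(0,0)=0 .
$$
With $J=t/\ell^2+x^2/2=O(E/\ell^2)$, we find
\begin{gather*}
\Phi_t=\frac1\ell-J\ell_t=\frac1\ell+O(\ell^{-2}),\qquad\Phi_x=-\ell x-J\ell_x=O(E^{1/2}),\\
\Phi_{xx}=-\ell-2x\ell_x+\frac{2t\ell_x^2}{\ell^3}-J\ell_{xx}=-\ell+O(1).
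\end{gather*}
So $\Phi$ is continuous and strictly increasing in $t$ near the origin. The relation $y=\Phi(x,v(x,y))$ then defines, near $0\in\R^2$, a continuous function $v$ which is smooth outside the origin. Its level lines are the graphs of $\Phi(\cdot,t)$. With $\mathbf n=\nabla v/|\nabla v|$,
\begin{equation}\label{ex1b}
|\nabla v|=\frac{(1+\Phi_x^2)^{1/2}}{\Phi_t}=\ell+O(1),\qquad\dive\mathbf n=\frac{-\Phi_{xx}}{(1+\Phi_x^2)^{3/2}}=\ell+O(1).
\end{equation}
Since $|y|\le E$, we have $\ell\le\log(1/|y|)$, and thus $v\in W^{1,1}$. Since $\Phi(0,t)=t/\log(1/|t|)$, we have $v(0,y)\sim y\log(1/y)$ as $y\to0^+$.

For small $\delta>0$ and $x\in\Omega$, we set
$$
u(x)=\exp\big(-v(\delta x_1,\delta x_2)/m\big),\qquad\z=u^m\frac{\nabla u}{|\nabla u|}.
$$
By \eqref{ex1b}, $\dive\z=\sign(m)\,\delta u^m(|\nabla v|-\dive\mathbf n)=O(\delta)$ outside $\{x_1=x_2=0\}$. This set has codimension two and $\z$ is bounded, so the identity holds in $\mathcal D'(\Omega)$. Therefore $u$ is the solution with data $f=u-\dive\z$ and $g=u|_{\partial\Omega}$. The functions $u,f,g$ tend to $1$ uniformly as $\delta\to0$, and the limit in \eqref{ex1a} equals $\delta/|m|$.
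\end{example}

In this example \eqref{ex1a} holds for $u^m$ as well. Morrey's inequality with $r=e^{-p}$ then gives $\liminf_{p\to\infty}p^{-1}\|\nabla u^m\|_{L^p(B_R(0))}>0$. Hence \eqref{CZ1} fails for $p=\infty$, and its constant must grow linearly in $p$.

For $m>1$, the worst behavior occurs near the zero set of $u$.

\begin{example}\label{ex2}
For $m>1$ there is $f$ with $0\le f\le N+1$ such that the solution of the Dirichlet problem with $g=0$ satisfies $|u(x_n)-u(y_n)|\ge c\,|x_n-y_n|^{1/m}$, for some $c>0$ and some sequences $x_n\ne y_n$ tending to $0$.

Let $m'=m/(m-1)$, $0<\delta<1$ and $\rho=|x|$. We define
$$
\psi(\rho)=\Big(1-\frac{\rho-\delta}{m'\delta^{1/m'}}\Big)_+^{m'},\qquad
a_\delta=\begin{cases}\delta&\mbox{if }\rho\le\delta,\\ \delta^N\rho^{1-N}\psi(\rho)&\mbox{if }\rho>\delta,\end{cases}
\qquad\z_\delta=-\frac{a_\delta\,x}{\max\{\rho,\delta\}}.
$$
These functions are Lipschitz, uniformly in $\delta$, in the case of $a_\delta$ and $\z_\delta$, and the latter two are supported in the closed ball of radius $\delta+m'\delta^{1/m'}$. They satisfy $|\z_\delta|\le a_\delta$ and $\z_\delta\cdot\nabla a_\delta=a_\delta|\nabla a_\delta|$. For $\rho<\delta$ we have $\dive\z_\delta=-N$. For $\rho>\delta$, since $\psi'=-\delta^{-1/m'}\psi^{1/m}$,
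$$
0\le\dive\z_\delta=\delta^{1/m}(\delta/\rho)^{N-1}\psi^{1/m}\le a_\delta^{1/m}.
$$
Thus $0\le a_\delta^{1/m}-\dive\z_\delta\le N+1$ a.e.

Choose $x_n\to0$ and $\delta_n\to0$ so that the supports of the functions $a_{\delta_n}(\cdot-x_n)$ are pairwise disjoint and lie in a compact subset of $\Omega$. Let
$$
u^m=\sum_na_{\delta_n}(\cdot-x_n),\qquad\z=\sum_n\z_{\delta_n}(\cdot-x_n).
$$
Both sums are Lipschitz, and $u$ is the solution with data $f=u-\dive\z$ and $g=0$. For $y_n=x_n+2\delta_ne_1$ we have $u(x_n)-u(y_n)\ge(1-2^{(1-N)/m})\delta_n^{1/m}$.
\end{example}

\begin{example}\label{ex3}
Estimate \eqref{CZ1} fails for $p=1$, and its constant is at least of order $(p-1)^{-1}$ as $p\to1$.

For $0<\delta<1$, the function $a=\max\{|x|,\delta\}^{1-N}$ solves \eqref{model} in $B_2$, with $\z=-x\max\{|x|,\delta\}^{-N}$ and $F=-N\delta^{-N}\chi_{B_\delta}$. As $\delta\to0$, $\|\nabla a\|_{L^1(B_1)}$ diverges, while $a$ and $F$ stay bounded in $L^1(B_2)$. For $p>1$, a direct computation gives
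$$
\lim_{\delta\to0}\frac{\|\nabla a\|_{L^p(B_1)}}{\|F\|_{L^p(B_2)}+\|a\|_{L^p(B_2)}}=\frac{N-1}N\,(p-1)^{-1/p}.
$$
\end{example}

\section{More general nonlinearities and sources}\label{S-gen}

\begin{remark}
In \cite[Section 7]{GMP}, $u^m$ is replaced by a mobility $\phi'(u)$ which is continuous and strictly monotone. Suppose that $\phi'>0$ in $(0,\infty)$, and that either $\phi'$ is increasing and continuous up to $0$, or $\phi'$ is decreasing and $\inf u>0$. Since \eqref{level-u} holds for every $\tau>0$, the proof of Lemma \ref{reduce} shows that $a=\phi'(u)$ solves \eqref{model} with $F=\pm(u-f)$. Hence Theorem \ref{main}(i) holds for $\phi'(u)$, with constants independent of $\phi$, and $u=(\phi')^{-1}(a)$ is continuous in $\Omega$. No differentiability of the mobility is needed.
\end{remark}

\begin{remark}
The proof of Lemma \ref{reduce} uses neither the absorption term nor the boundedness of $\dive\z$, but only that $\dive\z\in L^1_{loc}$. It therefore applies to the bounded nonnegative solutions of $-\dive(u^mDu/|Du|)=f$ constructed in \cite{BOPS} for $m>0$ and $0\le f\in L^{N,\infty}(\Omega)$. By Theorem \ref{CZ}, they satisfy $u^m\in W^{1,p}_{loc}(\Omega)$ for all $p<N$, and they are continuous if $f\in L^p_{loc}(\Omega)$ for some $p>N$.
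\end{remark}

\end{document}
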